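# Euler's continued fraction for the logarithm and the arctangent: a proof by one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In E606 Euler expanded the ratios of consecutive integrals $\int x^n\,dx/\sqrt{a^2-2bx+cx^2}$ in a continued fraction, and obtained from it the classical continued fractions for the logarithm and the arctangent. We give a short and complete proof. After a shift and a rescaling, every level of the fraction becomes the same map of the positive half-line, and a one-line identity shows that this map is a contraction. The argument treats every $n$ and both signs of $c$ at once. It uses no special functions, no asymptotics and no theory of continued fractions.

## 1. The theorem

Let $a>0$, $b\ne0$ and $c$ be real numbers with $b^2>a^2c$. Let $h$ be the square root of $b^2-a^2c$ that has the sign of $b$, and put
$$R(x)=a^2-2bx+cx^2,\qquad \rho=\frac{a^2}{b+h}.$$
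Since $a^2R(x)=\bigl(a^2-(b+h)x\bigr)\bigl(a^2-(b-h)x\bigr)$, the number $\rho$ is the zero of $R$ nearest the origin, and it is a simple zero. So we may define
$$I_n=\int_0^\rho\frac{x^n\,dx}{\sqrt{R(x)}}\quad(n\ge0),\qquad T_0=\frac a{I_0},\qquad T_n=\frac{na^2I_{n-1}}{I_n}\quad(n\ge1).$$

**Theorem** (Euler [1, §§11–15]). *For every integer $n\ge0$,*
$$T_n=(2n+1)b-\cfrac{(n+1)^2a^2c}{(2n+3)b-\cfrac{(n+2)^2a^2c}{(2n+5)b-\cdots}}. \tag{1}$$
*Precisely, let $C_{n,N}$ be the finite fraction that ends with the term $(2N+1)b$, where $N\ge n$. Then no division by zero occurs in $C_{n,N}$, and $C_{n,N}\to T_n$ as $N\to\infty$. Moreover,*
$$I_0=\int_0^{a/b}\frac{du}{1-cu^2}=
\begin{cases}\dfrac1{2f}\log\dfrac{b+af}{b-af},& c=f^2>0,\\[3mm]
\dfrac1g\arctan\dfrac{ag}{b},& c=-g^2<0.\end{cases}\tag{2}$$

For $n=0$, formulas (1) and (2) are the continued fractions for the logarithm and the arctangent. Euler's expansions in §§18–22 and §§27–30 are special cases.

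## 2. Previous proofs, and what is new

Euler derived a three-term recurrence for the $I_n$ and substituted it into itself indefinitely. This does not prove (1). The recurrence holds equally for the integrals taken to the other zero of $R$, and for those (1) fails (see Section 4). The difficulty is to prove that the fraction converges, and that it converges to the stated value.

I know of three classical ways to do this.

1. **Hypergeometric functions.** Up to normalization, (1) is Gauss's continued fraction [2] with parameters $\bigl(\frac n2,\frac{n+1}2;n+\frac12\bigr)$ and variable $z=a^2c/b^2$. That fraction converges to a ratio of hypergeometric functions for $z\notin[1,\infty)$ [3, Theorem 6.1]. One needs the contiguous relations, a convergence theorem, and the identification of the integrals with hypergeometric functions.

2. **Orthogonal polynomials.** For $n=0$, the convergents to $I_0$ have rescaled Legendre polynomials as denominators. One identifies these polynomials, and then applies Markov's theorem or estimates an integral for the remainder [4, §3.5].

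3. **Minimal solutions.** One shows that $(I_n)$ is negligible compared with a second solution of its recurrence, and applies Pincherle's theorem [5]. This route can be made elementary, and I regard it as the simplest of the three. Written out, it needs the recurrences for the numerators and denominators of the convergents, a formula for the error, an upper bound for the integrals, and a lower bound for the growth of the second solution.

The speed of convergence is also known. Gragg [6] gave geometric error bounds for $g$-fractions, and Iwasaki [7] found the exact leading term of the error in Gauss's fraction. Among recent papers, Aycock [8] relates E606 to the Legendre polynomials, and Wang [9] deduces cases of the arctangent formula by quoting Gauss's fraction.

**What is new** is the proof in Section 3, which I have not found in the literature. It needs no second solution, no numerators or denominators of convergents, and no estimate of growth. Apart from the recurrence, which is reproved below, its only information about the integrals is the evident inequality $0<I_k<\rho I_{k-1}$. The single inequality (5) then gives convergence, the value of the limit and an explicit error bound together.

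Two ideas behind the proof are classical. Sets mapped into one another by the levels of a fraction are the standard *value regions* [3]. The fact that a Möbius map with positive coefficients contracts the positive half-line is the simplest case of Birkhoff's contraction principle [10]. The observation made here is that the shift by $kb$ puts Euler's fraction exactly into this form, whatever the sign of $c$. No result from these sources is assumed.

## 3. The proof

Replacing $(b,x)$ by $(-b,-x)$ changes the signs of $T_n$, of $C_{n,N}$ and of each expression in (2). So assume $b>0$, and hence $h>0$. Write
$$F_k(u)=(2k+1)b-\frac{(k+1)^2a^2c}{u}$$
for one level of the fraction.

**Step 1: the integrals.** Integrate
$$\bigl(x^k\sqrt R\,\bigr)'=\frac{ka^2x^{k-1}-(2k+1)bx^k+(k+1)cx^{k+1}}{\sqrt R}$$
from $0$ to $\rho$. The left side gives $-a$ if $k=0$, and $0$ otherwise. Dividing by $I_k>0$, we get in both cases
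$$T_k=(2k+1)b-(k+1)c\,\frac{I_{k+1}}{I_k}=F_k(T_{k+1}).$$
Therefore
$$T_n=F_n\circ\cdots\circ F_{N-1}(T_N),\qquad\text{while}\qquad C_{n,N}=F_n\circ\cdots\circ F_{N-1}\bigl((2N+1)b\bigr).\tag{3}$$
Both starting values exceed $Nb$. Indeed $T_0>0$, and for $N\ge1$ the inequality $I_N<\rho I_{N-1}$ gives $T_N>Na^2/\rho=N(b+h)$.

**Step 2: the contraction.** For $s>0$ we have
$$F_k\bigl((k+1)(b+s)\bigr)=kb+(k+1)\varphi(s),\qquad\text{where}\quad \varphi(s)=b-\frac{a^2c}{b+s}=\frac{bs+h^2}{s+b}>0.\tag{4}$$
So $F_k$ maps the interval $((k+1)b,\infty)$ into $(kb,\infty)$. In particular, no division by zero occurs in (3).

For $s,t>0$, clearing denominators and then dropping a positive term gives
$$\frac{|\varphi(s)-\varphi(t)|}{\varphi(s)+\varphi(t)}
=\frac{|b^2-h^2|\,|s-t|}{(b^2+h^2)(s+t)+2b(st+h^2)}
\le\kappa\,\frac{|s-t|}{s+t},\qquad \kappa=\frac{|b^2-h^2|}{b^2+h^2}<1.\tag{5}$$
For $u,v>kb$ put
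$$d_k(u,v)=\frac{|u-v|}{(u-kb)+(v-kb)},$$
which is always less than $1$. By (4), inequality (5) says exactly that
$$d_k\bigl(F_k(u),F_k(v)\bigr)\le\kappa\,d_{k+1}(u,v)\qquad\text{for } u,v>(k+1)b.$$

**Step 3: conclusion.** Applying this $N-n$ times in (3) gives $d_n(C_{n,N},T_n)\le\kappa^{N-n}$. So the error $E=|C_{n,N}-T_n|$ satisfies $E\le\kappa^{N-n}\bigl(E+2(T_n-nb)\bigr)$. For $N>n$ this means
$$|C_{n,N}-T_n|\le 2(T_n-nb)\,\frac{\kappa^{N-n}}{1-\kappa^{N-n}}.$$
The right side tends to $0$, which proves (1).

**The value of $I_0$.** On $[0,\rho]$ the linear function $b-cx$ runs from $b$ to $h$, so it is positive. Put $u=\sqrt R/(b-cx)$. Then
$$1-cu^2=\frac{h^2}{(b-cx)^2}>0,\qquad \frac{du}{dx}=-\frac{1-cu^2}{\sqrt R}.$$
Thus $u$ decreases from $a/b$ to $0$, and this substitution gives (2). ∎

The proof of the theorem is complete. The next two sections show that the same formula (4) also handles Euler's limiting case and the modern complex form of the theorem.

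## 4. The limiting case and the hypotheses

In §§16–17 Euler considers $b^2=a^2c$, where the integrals diverge. He asserts, with $b$ scaled to $1$, that the fractions (1) then have the values $0,1,2,\dots$.

**Proposition 1.** *If $a^2c=b^2\neq0$, then*
$$C_{n,N}=nb+\frac{b}{\frac1{n+1}+\frac1{n+2}+\dots+\frac1{N+1}}.$$
*In particular, $C_{n,N}\to nb$.*

*Proof.* Again we may assume $b>0$. Formula (4) holds with $h=0$, and then $1/\varphi(s)=1/b+1/s$. So the numbers $u_k=C_{k,N}-kb$ are positive and satisfy
$$\frac1{u_k}=\frac1{(k+1)b}+\frac1{u_{k+1}},\qquad u_N=(N+1)b.$$
Sum over $n\le k<N$. The limit follows from the divergence of the harmonic series. ∎

The remaining restrictions in the theorem lose nothing.

- If $b^2<a^2c$, then $R$ has no real zero. Euler excludes this case in §13.
- If $b=0$, all the partial denominators in (1) vanish.
- Euler writes the upper limit as $(b\pm\sqrt{b^2-a^2c})/c$, but the nearer zero must be chosen. Take $b>0$. If $c>0$, the path to the other zero crosses an interval where $R<0$. If $c<0$, the other zero is negative, and using it makes every $T_n$ negative, although every $C_{n,N}$ is positive.

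## 5. Complex parameters

Euler's parameters are real, but (1) is now known throughout a cut plane. We deduce this from the real case using only Schwarz's lemma and the identity theorem. In a suitable coordinate, (4) becomes Schur's algorithm [11]. The link between that algorithm and fractions of this type is due to Wall [12], and the rate $|r|$ below is the known one [6, 7].

Normalize $a=b=1$, and let $c\in\mathbb C\setminus[1,\infty)$. Using principal square roots, put
$$h=\sqrt{1-c},\qquad \rho=\frac1{1+h},\qquad r=\frac{1-h}{1+h}.$$
Then $\operatorname{Re}h>0$. The map $c\mapsto r$ takes the cut plane conformally onto the unit disc, and takes $(-\infty,1)$ onto $(-1,1)$. Euler's integrals along the segment $[0,\rho]$ are
$$I_n=\rho^{n+1}\int_0^1\frac{t^n\,dt}{\sqrt{1-t}\,\sqrt{1-rt}},$$
and they are holomorphic for $|r|<1$.

**Proposition 2.** *For these $c$, no $I_n$ vanishes, no division by zero occurs in $C_{n,N}$, and*
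$$|C_{n,N}-T_n|\le\frac{4(n+1)|h|}{(1-|r|)^2}\,|r|^{N-n+1}.\tag{6}$$
*Also $I_0=\int_0^1du/(1-cu^2)$.*

*Proof.* Define functions of $r$ by
$$w_{N,N}=r,\qquad w_{k,N}=r\,\frac{w_{k+1,N}+\varepsilon_k}{1+\varepsilon_kw_{k+1,N}}\quad(0\le k<N),\qquad \varepsilon_k=\frac1{2k+3}.\tag{7}$$
The map $w\mapsto(w+\varepsilon_k)/(1+\varepsilon_kw)$ preserves the unit disc. So each $w_{k,N}$ is holomorphic, and $|w_{k,N}|\le|r|$. We claim that
$$C_{k,N}=k+(k+1)h\,\frac{1+w_{k,N}}{1-w_{k,N}}.\tag{8}$$

For $k=N$ both sides equal $2N+1$. Suppose (8) holds for $k+1$, and let $v$ be the fraction multiplying $r$ in (7). Since $\frac{1+\varepsilon_k}{1-\varepsilon_k}=\frac{k+2}{k+1}$, we have
$$C_{k+1,N}=(k+1)(1+s),\qquad s=h\,\frac{1+v}{1-v}.$$
This is nonzero, because $1/h$ and $s/h$ both have positive real part. The algebraic identity in (4) therefore applies. Together with
$$\frac{\varphi(s)-h}{\varphi(s)+h}=r\,\frac{s-h}{s+h}=rv=w_{k,N},$$
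it gives (8) for $k$.

Now let $M>N$. The difference $w_{N,M}-w_{N,N}$ vanishes at $r=0$. Each step of (7) multiplies the difference by
$$\frac{r(1-\varepsilon_k^2)}{(1+\varepsilon_kw_{k+1,M})(1+\varepsilon_kw_{k+1,N})}.$$
So $w_{n,M}-w_{n,N}$ vanishes at $r=0$ to order at least $N-n+1$. Its modulus is at most $2$, and hence at most $2|r|^{N-n+1}$ by Schwarz's lemma. By (8), $|C_{n,M}-C_{n,N}|$ is at most the right side of (6). Thus $C_{n,N}$ converges locally uniformly to a holomorphic function $L_n$, with that error bound.

For $-1<r<1$, the theorem gives
$$L_0I_0=1,\qquad L_nI_n=nI_{n-1}\quad(n\ge1),\qquad I_0=\int_0^1\frac{du}{1-cu^2}.$$
By the identity theorem these equations hold throughout the disc. Induction on $n$ now shows that $I_n\ne0$ and $L_n=T_n$. ∎
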